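# Doob's inequalities from one tangent line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of Acciaio, Beiglböck, Penkner, Schachermayer and Temme on Doob's maximal inequalities. Their pathwise $L^p$ and $L\log L$ inequalities are two substitutions in one chain of inequalities, which uses only that a convex function lies above its tangents. Their sharp $L^2$ bound follows from the same chain and the triangle inequality. The equality cases and the extremal martingales follow from one identity at a first passage time. No stochastic or pathwise integral, Doob–Meyer decomposition or Skorokhod embedding theorem is used.

## 1. The results

Write $\bar s_t=\sup_{u\le t}s_u$ and $\Delta s_n=s_{n+1}-s_n$. Unmarked sums run over $0\le n<T$. Throughout,
$$1<p<\infty,\qquad q=\frac p{p-1},\qquad V(x)=x(1-\log x),\qquad 0\log 0=0.$$
For a process $S$ with horizon $T$, put $M=\bar S_T$ and $X=S_T$.

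The following are Proposition 2.1 and Theorems 1.1, 1.2 and 3.1 of [1], with one necessary correction explained below.

**Theorem A (pathwise inequalities).** For all $s_0,\dots,s_T\ge0$,
$$\bar s_T^{\,p}\le q^ps_T^p-qs_0^p-pq\sum\bar s_n^{\,p-1}\Delta s_n,\tag{A1}$$
$$\bar s_T\le\frac e{e-1}\Big(s_T\log s_T+V(s_0)-\sum\log(\bar s_n)\,\Delta s_n\Big).\tag{A2}$$
For $p=2$, (A1) holds for all real sequences.

If $s_0=0$, the right side of (A2) is $+\infty$ unless the sequence vanishes. So only $s_0>0$ needs proof there.

**Theorem B (Doob's inequalities).** Let $S$ be a nonnegative submartingale, either indexed by $\{0,\dots,T\}$ or càdlàg on $[0,T]$. Then
$$\mathbb EM^p\le q^p\,\mathbb EX^p-q\,\mathbb ES_0^p,\tag{B1}$$
$$\mathbb EM\le\frac e{e-1}\big(\mathbb E[X\log X]+\mathbb EV(S_0\vee1)\big).\tag{B2}$$
If $S$ is a martingale, then also
$$\mathbb EM\le\frac e{e-1}\big(\mathbb E[X\log X]+\mathbb EV(S_0)\big).\tag{B3}$$
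A right side is read as $+\infty$ when its first term is infinite.

In [1], (B3) is stated for all nonnegative submartingales. Gushchin [9] observed that this is false: take $S_0=\varepsilon$ small and $S_1=1$. The sharp replacement (B2) is due to Obłój, Spoida and Touzi [11], for constant $S_0$. It coincides with (B3) when $S_0\ge1$.

**Theorem C (sharp forms).** Let $S$ be a nonnegative càdlàg submartingale on $[0,T]$.

1. We have
$$\|M\|_2\le\|X\|_2+\|X-S_0\|_2.\tag{C1}$$
2. If $S\ne0$ and $X\in L^p$, then
$$\|M\|_p\le q\|X\|_p-\frac1{p-1}\,\frac{\|S_0\|_p^p}{\|M\|_p^{p-1}}.\tag{C2}$$
Equality holds if and only if $S$ is a martingale, $\bar S$ is a.s. continuous, and $M=\alpha X$ a.s. for a constant $\alpha\in[1,q)$.
3. For $0<x_0\le x_1$ there is a positive continuous martingale with $\|S_0\|_p=x_0$ and $\|X\|_p=x_1$ that gives equality in (C2). For $p=2$ it also gives equality in (C1).

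## 2. Earlier proofs and what is new

The $L^p$ inequality is Doob's [7]. The initial-value term in (B1) goes back to Cox [6], and the sharp $L\log L$ inequality to Gilat [8]. The shortest earlier proofs I know follow two routes.

*Integration over levels.* Gushchin [9] proves a pathwise weak-type inequality and identifies its defect as an overshoot. He then integrates it and applies Young's inequality, separately for (A1) and (A2). A related route is taken in [11].

*A special function.* Burkholder [5] uses the function $pm^p-pq\,m^{p-1}x$; see also [4, §4.1]. Obłój and Yor [12] treat general Azéma–Yor processes [2] through a discrete balayage formula, and the proof in [1] is of this type. Balsubramani [3, §5] writes the one-step defect of these processes as a Bregman divergence. Both [12] and [3] reach Doob's $L^p$ inequality through Hölder's inequality.

For the whole of Theorem C, the only earlier proof I know is the one in [1].

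The statements above are known, and the contribution here is the shorter proof. The table shows what is removed.

| Statement | Earlier proofs | This proof |
|---|---|---|
| Theorems A, B | A summation identity, a convexity estimate and an optimization [1]; or a level inequality, integration and Young's inequality [9]. Separate calculations for $L^p$ and $L\log L$. | One chain of tangent inequalities and two substitutions |
| (C1) | A pathwise integral, its identification with the Itô integral, Doob–Meyer, Hölder, and solving a quadratic inequality [1] | The same chain and the triangle inequality |
| Equality in (C2) | The same integrals, Doob–Meyer and Hölder [1] | Optional stopping, Fubini and Hölder |
| Extremals | The law of a stopped Brownian motion, from the Azéma–Yor embedding [1] or excursion theory [11] | No law is computed; the equality case gives both integrability and the norm |

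Several ingredients are borrowed. The tangent at the running maximum is the Azéma–Yor process, and for powers it is a multiple of Burkholder's function. Thus for (B1) alone, the argument below is Burkholder's with both of its verifications reduced to the tangent inequality. The last step of Lemma 1 is a form of Young's inequality. Identity (5) is a continuous-time form of Gushchin's observation. The Brownian equality case of (4) appears in [12], and the stopping time in Section 5 is the one used in [1].

Apart from elementary measure theory, we use two facts, both only for parts 2 and 3 of Theorem C.

- Brownian motion hits $0$ almost surely.
- Optional stopping [10, Theorem 1.3.22]: if $S$ is a right-continuous submartingale on $[0,T]$ and $\tau\le T$ is an $(\mathcal F_{t+})$-stopping time, then $S_\tau\le\mathbb E[S_T\mid\mathcal F_{\tau+}]$. Equality holds for martingales, and a stopped martingale is a martingale.

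## 3. The tangent lemma and the inequalities

Let $\Phi$ be convex on an interval $I$. At a point $m\in I$ where $\Phi$ is differentiable (one-sidedly at an endpoint), its tangent is
$$\ell_m(x)=\Phi(m)+\Phi'(m)(x-m),\qquad x\in\mathbb R.$$
Thus $\ell_m\le\Phi$ on $I$, with equality at $m$.

**Lemma 1.** Let $s_0,\dots,s_T\in I$. Let $m_0,\dots,m_T$ be points of differentiability with $m_{n+1}\in\{m_n,s_{n+1}\}$. If $c>0$ and $cs_T\in I$, then
$$\ell_{m_0}(s_0)+\sum\Phi'(m_n)\Delta s_n\ \le\ \ell_{m_T}(s_T)\ \le\ \frac{\Phi(cs_T)+(c-1)\,\ell_{m_T}(0)}c.\tag{1}$$

*Proof.* We have
$$\ell_{m_n}(s_n)+\Phi'(m_n)\Delta s_n=\ell_{m_n}(s_{n+1})\le\ell_{m_{n+1}}(s_{n+1}),$$
because either $m_{n+1}=m_n$ or the right side equals $\Phi(s_{n+1})$. Summing gives the first inequality. For the second, $\ell_m$ is affine, so $c\,\ell_m(x)=\ell_m(cx)+(c-1)\ell_m(0)$, and $\ell_m(cx)\le\Phi(cx)$. ∎

**Proof of Theorem A.** Take $m_n=\bar s_n$, so that $\ell_{m_0}(s_0)=\Phi(s_0)$, and substitute in (1):

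| $\Phi(x)$ | $c$ | $\ell_m(x)$ | $\Phi(cx)$ | $(c-1)\ell_m(0)$ |
|---|---|---|---|---|
| $x^p$ | $q$ | $pm^{p-1}x-(p-1)m^p$ | $q^px^p$ | $-m^p$ |
| $x\log x-x$ | $e$ | $x\log m-m$ | $e\,x\log x$ | $-(e-1)m$ |

The first row gives (A1), and for $p=2$ we may take $I=\mathbb R$. The second row gives (A2). ∎

**Proof of Theorem B.** It suffices to treat discrete time, since the maxima of a càdlàg path over the dyadic grids of $[0,T]$ increase to $M$.

We may assume $\mathbb Ef(X)<\infty$, where $f(x)=x^p$ for (B1) and $f(x)=x\log^+x$ otherwise. By Jensen's inequality,
$$\mathbb Ef(M)\le\sum_{n=0}^T\mathbb Ef(S_n)\le(T+1)\,\mathbb Ef(X)<\infty,$$
so all terms below are integrable.

Take expectations in (A1). Since $\mathbb E[\bar S_n^{\,p-1}\Delta S_n]\ge0$, we get (B1).

For the other two bounds, use the second row of the table with $m_n=\bar S_n\vee a$, where $0<a\le1$. Since $M\le m_T$, (1) gives
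$$\frac{e-1}e\,M\le X\log X+(m_0-S_0\log m_0)-\sum\log(m_n)\,\Delta S_n.\tag{2}$$
For $a=1$, the bracket equals $V(S_0\vee1)$, and the sum has nonnegative expectation because $\log m_n\ge0$. This proves (B2).

For a martingale, the sum has expectation zero for every $a$, and the bracket is at most $V(S_0)+a$. Take expectations and let $a\downarrow0$ to get (B3). ∎

**Proof of (C1).** As above, we may assume that time is discrete and $X\in L^2$. For $\Phi(x)=x^2$ on $\mathbb R$ we have $\ell_m(x)=x^2-(m-x)^2$. The first inequality of (1), with $s_n=S_n-S_0$ and $m_n=\bar S_n-S_0$, reads
$$2\sum(\bar S_n-S_0)\,\Delta S_n\le(X-S_0)^2-(M-X)^2.\tag{3}$$
The left side has nonnegative expectation. Hence
$$\|M-X\|_2\le\|X-S_0\|_2,\tag{4}$$
and the triangle inequality gives (C1). ∎

## 4. The sharp $L^p$ bound and its equality case

Let $S$ be a nonnegative càdlàg submartingale on $[0,T]$ with $X\in L^p$. By (B1), $M\in L^p$. Put
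$$\delta=\mathbb E\big[pM^{p-1}X-(p-1)M^p-S_0^p\big].$$
This is $\mathbb E[\ell_M(X)-\Phi(S_0)]$ for $\Phi(x)=x^p$.

**Lemma 2.** We have $\delta\ge0$, with equality if and only if $S$ is a martingale and $\bar S$ is a.s. continuous.

*Proof.* For $\lambda>0$, define the passage time and its overshoot by
$$\tau_\lambda=\inf\{t:S_t>\lambda\}\wedge T,\qquad O_\lambda=\big(S_{\tau_\lambda}-(S_0\vee\lambda)\big)^+.$$
Then
$$\big(X-(S_0\vee\lambda)\big)\mathbf 1_{\{M>\lambda\}}=(X-S_{\tau_\lambda})+O_\lambda.\tag{5}$$
Indeed, on $\{M\le\lambda\}$ all three terms vanish. On $\{M>\lambda\}$, right-continuity gives $S_{\tau_\lambda}\ge S_0\vee\lambda$.

The integral of the left side of (5) against $p(p-1)\lambda^{p-2}\,d\lambda$ is
$$pM^{p-1}X-pS_0^p-(p-1)(M^p-S_0^p),$$
whose expectation is $\delta$. The integral of its absolute value is at most $pM^p$. So Fubini's theorem gives
$$\delta=p(p-1)\int_0^\infty\lambda^{p-2}\big(\mathbb E[X-S_{\tau_\lambda}]+\mathbb EO_\lambda\big)\,d\lambda.\tag{6}$$
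Both expectations are nonnegative, the first by optional stopping. Hence $\delta\ge0$.

If $S$ is a martingale, the first expectation vanishes. If $\bar S$ is continuous, so does the second, because $O_\lambda>0$ forces $\tau_\lambda>0$ and $\bar S_{\tau_\lambda-}\le\lambda<\bar S_{\tau_\lambda}$.

Conversely, suppose $\delta=0$. Both expectations vanish for almost every $\lambda$, hence on some countable dense set $\Lambda\subset(0,\infty)$. A jump of $\bar S$ at time $t$ makes $O_\lambda>0$ for every $\lambda\in(\bar S_{t-},\bar S_t)$. Therefore $\bar S$ is a.s. continuous.

Finally, take expectations in (5) and let $\lambda\downarrow0$ in $\Lambda$. Since $X=S_0=0$ on $\{M=0\}$, dominated convergence gives $\mathbb EX=\mathbb ES_0$. So the submartingale $S$ has constant mean and is a martingale. ∎

**Proof of Theorem C, part 2.** Since $S\neq0$, neither $X$ nor $M$ is a.s. zero. Lemma 2 and Hölder's inequality give
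$$(p-1)\|M\|_p^p+\|S_0\|_p^p\ \le\ p\,\mathbb E[M^{p-1}X]\ \le\ p\,\|M\|_p^{p-1}\|X\|_p.$$
Dividing by $(p-1)\|M\|_p^{p-1}$ gives (C2).

The first inequality is an equality exactly when $S$ is a martingale with $\bar S$ continuous. The second is an equality exactly when $M=\alpha X$ for a constant $\alpha$, and $\alpha\ge1$ because $M\ge X$. When both hold, $\delta=0$ reads
$$\|S_0\|_p^p=\alpha^{p-1}\big(p-(p-1)\alpha\big)\|X\|_p^p.\tag{7}$$
The left side is positive because $\mathbb ES_0=\mathbb EX>0$. Hence $\alpha<q$. ∎

## 5. Extremal martingales

**Proof of Theorem C, part 3.** The continuous function $\alpha\mapsto\alpha^{p-1}(p-(p-1)\alpha)$ equals $1$ at $\alpha=1$ and $0$ at $\alpha=q$. Choose $\alpha\in[1,q)$ at which it equals $(x_0/x_1)^p$.

Let $B$ be a Brownian motion started at $x_0$, and put
$$\sigma=\inf\{t\ge0:\alpha B_t\le\bar B_t\},\qquad Z_t=B_{t\wedge\sigma}.$$
Since $B$ hits $0$, $\sigma$ is a.s. finite. By continuity, $\alpha Z_t\ge\bar Z_t\ge x_0$ for all $t$, and $\alpha Z_\sigma=\bar Z_\sigma$.

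Thus $Z$ is a positive continuous martingale. Also $Z_t\in L^p$, being a conditional expectation of $B_t$. Lemma 2 on $[0,t]$ gives
$$x_0^p=\mathbb E\big[p\bar Z_t^{\,p-1}Z_t-(p-1)\bar Z_t^{\,p}\big]\ge\Big(\frac p\alpha-(p-1)\Big)\,\mathbb E\bar Z_t^{\,p}.$$
The coefficient on the right is positive because $\alpha<q$. By monotone convergence, $\sup_tZ_t\in L^p$.

Set $S_t=Z_{t/(T-t)}$ for $t<T$ and $S_T=Z_\sigma$. By dominated convergence, $S$ is a martingale on $[0,T]$ in the time-changed filtration. It is positive and continuous, with $S_0=x_0$ and $M=\alpha X\in L^p$. By part 2 it gives equality in (C2), and (7) gives $\|X\|_p=x_1$.

For $p=2$, the martingale property and (7) give
$$\|X-S_0\|_2^2=\|X\|_2^2-\|S_0\|_2^2=(\alpha-1)^2\|X\|_2^2.$$
Hence both sides of (C1) equal $\alpha\|X\|_2$. ∎

**Remark (sharpness in Theorem B).** These martingales have $\|M\|_p=\alpha\|X\|_p$ with $\alpha$ arbitrarily close to $q$, so Doob's constant $q$ is optimal.

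For the logarithmic bounds, run the construction with $x_0=1$, $\alpha=e$ and any $p$ for which $q>e$. The left side of (5) has mean zero for every $\lambda$. Integrating it against $d\lambda/\lambda$ over $(1,\infty)$ gives $\mathbb E[X\log M]=\mathbb EM-1$. Since $M=eX$ and $\mathbb EX=1$, we get $\mathbb E[X\log X]=e-2$. So both sides of (B2) and of (B3) equal $e$.
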